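\documentclass[a4paper,11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathcal Z}
\def\Q{\mathcal Q}
\def\E{\mathcal E}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Lim{\operatorname{Lim}}
\def\la{\langle}
\def\ra{\rangle}
\def\zero{\mathbf 0}
\def\one{\mathbf 1}

\begin{document}
\title{A sharp regularity threshold for the mean-field\\ approximation of many-boson dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bosons with an abstract one-particle operator $A\geq0$ and a form-bounded two-body interaction whose Hartree nonlinearity satisfies a Lipschitz estimate. Liard and Rouffort proved the mean-field approximation under an additional compactness assumption on the interaction. We remove this assumption for all trapped systems. We also remove it for arbitrary systems when the initial states are well prepared and have regularity $D(A^{3/4})$. The exponent is optimal: for every $s<3/4$, the approximation can fail instantly for a factorized state $\varphi^{\otimes N}$ with $\varphi\in D(A^s)$.
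\end{abstract}

\noindent{\footnotesize{\it Keywords}: Mean-field limit, Wigner measures, defect of compactness, continuity equation.}

\section{Introduction}
When $N$ bosons interact in pairs with strength $1/N$, their evolution is expected to reduce to a Hartree equation as $N\to\infty$. Rigorous derivations include those based on:
\begin{description}
\item[(i)] coherent states or the BBGKY hierarchy \cite{Hep,Spo,EY,RS};
\item[(ii)] counting the particles outside the condensate \cite{KP};
\item[(iii)] Wigner measures \cite{AN1,AN2,Li,Ro}, which we use here.
\end{description}
Much of this work concerns pair potentials on $\R^d$. Liard \cite{Li} proposed to regard the approximation as a general principle for the Hamiltonians
\begin{equation}\label{HN}
H_N=\sum_{i=1}^N A_i+\frac1N\sum_{1\leq i<j\leq N}q_{i,j},
\end{equation}
where $A\geq0$ acts on any separable Hilbert space and $q$ is a form dominated by $A_1+A_2$. His main theorem says that the Wigner measures of states with bounded energy per particle are transported by the Hartree flow. It has three groups of hypotheses. Assumptions (A1)--(A2) define the quantum dynamics, Assumption (C) defines the mean-field dynamics, and (D1) or (D2) is a compactness property of the interaction. Rouffort \cite{Ro} replaced (C) by uniqueness of weak solutions. He kept (D1) or (D2), and counted this compactness among the basic requirements of the theory.

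We determine what happens when the compactness assumption is dropped. Under (A1), (A2) and the Lipschitz estimate contained in (C), we prove the following.
\begin{itemize}
\item \emph{Trapped bosons.} If $A$ has compact resolvent, the approximation holds at all times for all states with bounded energy per particle.
\item \emph{Arbitrary systems.} It holds at all times if no mass or energy is lost in the limit at $t=0$ and the initial Wigner measure is carried by $D(A^{3/4})$.
\item \emph{Optimality.} The assertion ``the approximation holds for every such system and every $\varphi^{\otimes N}$ with $\varphi\in D(A^s)$'' is true if and only if $s\geq3/4$.
\end{itemize}

Without compactness, the Wigner measures need not solve the Liouville equation of the Hartree flow. We show that they solve it up to a force controlled by the lost mass $n$ and the lost energy $e$. Along a characteristic at distance $\delta$ from a Hartree solution, this gives
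\[
(\delta^2)'\lesssim\delta^2+\mathcal Xn,\qquad n'\lesssim n+\mathcal X\sqrt n,
\]
where $\mathcal X$ is a relative energy. Conservation of energy and the regularity $D(A^{3/4})$ give $\mathcal X\lesssim n+\delta^{2/3}$. This is exactly what is needed to close a Gr\"onwall inequality for $\delta^2+n^{3/2}$.

The passage from a Liouville equation to its characteristics follows \cite{AN2,AL,ALR,Ro}. Controlling the kinetic energy of excitations through energy conservation is an idea used in \cite[Section 4]{KP}. Our comparison argument is modelled on weak--strong uniqueness for measure-valued solutions \cite{BDS}. The counterexample exploits the absence of a dimension-free quantum de Finetti theorem in trace norm \cite{CKMR}. It also uses the classical device of replacing time dependence by a clock variable \cite{How}. A different failure of the Hartree approximation, for non-Hermitian Hamiltonians, appears in \cite{GRD}.

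\medskip\noindent\emph{Overview:} Section \ref{s2} contains the results and examples. Section \ref{s3} collects properties of the two dynamics. Theorem \ref{main} is proved in Sections \ref{s4} and \ref{s5}, and its optimality in Section \ref{s6}. The appendices contain a construction of entangled vectors and the superposition principle.

\section{Preliminaries and results}\label{s2}
\noindent\textit{General framework:} Let $\Z$ be a separable Hilbert space, with scalar product antilinear on the left. A subscript on a one-particle operator indicates the particle on which it acts. We assume
\begin{equation}\tag{A1}\label{A1}
A\text{ is self-adjoint and non-negative on }\Z.
\end{equation}
Put $K=\lfloor A\rfloor+1$, so that $\max(1,A)\leq K\leq A+1$. The form domain $Q(A)$ has the norm $\|u\|_Q=\|K^{1/2}u\|$ and the dual $Q'(A)$. The space $\Q=Q(A_1+A_2)\subset\Z\otimes\Z$ has the norm $\|(K_1+K_2)^{1/2}\psi\|$. Since $K$ has integer spectrum, it has an orthonormal eigenbasis $(e_i)$. We write $P^k$ for the projection onto the span of $e_1,\dots,e_k$.

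The interaction is a symmetric sesquilinear form $q$ on $\Q$ such that, for some $0<a<1$ and $b>0$,
\begin{equation}\tag{A2}\label{A2}
|q(\psi,\psi)|\leq a\la\psi,(A_1+A_2)\psi\ra+b\|\psi\|^2,\qquad\psi\in\Q.
\end{equation}
Only its restriction to symmetric vectors matters. We therefore symmetrize both arguments of $q$, so that $q(u\otimes v,\cdot)=q(v\otimes u,\cdot)$. A two-body form evaluated on $N$-body vectors acts on the first two particles. The form \eqref{HN} defines a self-adjoint operator on $\bigvee^N\Z$, with the same form domain as $H_N^0=\sum_iA_i$ \cite[Proposition 3.4]{Li}.

\medskip\noindent\textit{The mean-field dynamics:} Set
\[
q_0(z)=\tfrac12q(z^{\otimes2},z^{\otimes2}),\qquad h(z)=\la z,Az\ra+q_0(z),\qquad\la u,F(z)\ra=q(u\otimes z,z^{\otimes2}).
\]
Thus $F=\partial_{\bar z}q_0$, and the mean-field equation is
\begin{equation}\label{mf}
i\partial_tz=Az+F(z).
\end{equation}
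We assume that $F$ maps $Q(A)$ into $\Z$ and that
\begin{equation}\tag{C}\label{C}
\|F(u)-F(v)\|\leq L\big(\|u\|_Q^2+\|v\|_Q^2\big)\|u-v\|,\qquad u,v\in Q(A).
\end{equation}
By homogeneity, this is part (ii) of Assumption (C) in \cite{Li}. The other two parts follow from it: Proposition \ref{flow} provides a global flow $\Phi(t)$ on $\{z\in Q(A):\|z\|\leq1\}$.

\medskip\noindent\textit{The Wigner measures:} Let $\Psi^{(N)}\in\bigvee^N\Z$ be unit vectors, with reduced density matrices $\gamma_N^{(k)}$. We use the following result of \cite[Section 6]{AN1}; see also \cite[Appendix A]{Li}. Every subsequence has a further subsequence along which
\begin{equation}\label{wig}
\operatorname{Tr}[\gamma_N^{(k)}B]\longrightarrow\int\la z^{\otimes k},Bz^{\otimes k}\ra\,d\mu(z)\qquad\text{for all $k$ and all compact $B$}.
\end{equation}
Here $\mu$ is a Borel probability measure on the closed unit ball, invariant under $z\mapsto e^{i\theta}z$. It is determined by \eqref{wig}, and the measures obtained in this way are the Wigner measures of the sequence. We always assume
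\begin{equation}\label{apriori}
\la\Psi^{(N)},H_N^0\Psi^{(N)}\ra\leq CN,
\end{equation}
which implies $\int\|z\|_Q^2\,d\mu<\infty$.

\begin{dfn}
A sequence with unique Wigner measure $\mu_0$ is \emph{well prepared} if $\mu_0$ is carried by the unit sphere and $N^{-1}\la\Psi^{(N)},H_N\Psi^{(N)}\ra\to\int h\,d\mu_0$.
\end{dfn}
For every unit vector $\varphi\in Q(A)$, the sequence $\varphi^{\otimes N}$ is well prepared. Its Wigner measure is uniform on the circle $\{e^{i\theta}\varphi\}$.

\subsection{Results}
For $\xi\in Q(A)$, define $T_\xi:\Q\to Q'(A)$ by $\la f,T_\xi\psi\ra=q(\xi\otimes f,\psi)$. The conditions of \cite{Li,Ro} concern $\xi$ in a dense subspace of $Q(A)$. Condition (D2) says that $T_\xi$ is compact. Condition (D1) says that $A$ has compact resolvent, that $\|T_\xi(A_1+A_2+\lambda)^{-1/2}\|\to0$ as $\lambda\to\infty$, and that a second similar limit holds. We shall also consider the condition
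\begin{equation}\tag{D0}\label{D0}
T_\xi\text{ is compact from }Q(A)\otimes Q(A)\text{ into }Q'(A)\text{ for every }\xi\in Q(A),
\end{equation}
where the tensor product has the norm $\|(K_1K_2)^{1/2}\psi\|$. Since $\|T_\xi\|\leq C\|\xi\|_Q$, (D2) implies \eqref{D0}. By Lemma \ref{pair}, so does compactness of the resolvent of $A$ when \eqref{C} holds.

\begin{thm}\label{main}
Assume \eqref{A1}, \eqref{A2} and \eqref{C}. Let the unit vectors $\Psi^{(N)}$ satisfy \eqref{apriori} and have a unique Wigner measure $\mu_0$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] the sequence is well prepared and $\mu_0(D(A^{3/4}))=1$;
\item[(b)] $A$ has compact resolvent or, more generally, \eqref{D0} holds.
\end{itemize}
Then, for every $t\in\R$, the sequence $e^{-itH_N}\Psi^{(N)}$ has the unique Wigner measure $\mu_t=\Phi(t)_\sharp\mu_0$. In case (a), its reduced density matrices $\gamma_N^{(k)}(t)$ converge in trace norm to $\int|z^{\otimes k}\ra\la z^{\otimes k}|\,d\mu_t$.
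\end{thm}

\begin{thm}\label{sharp}
Let $\frac12\leq s<\frac34$ and $0<a<1$. There are $\Z$, $A$ and $q$ satisfying \eqref{A1}, \eqref{A2} with this $a$, and \eqref{C}, and a unit vector $\varphi\in D(A^s)$, with the following properties. The map $F$ extends to a bounded cubic polynomial on $\Z$. The solution of \eqref{mf} with datum $\varphi$ is $\varphi_t=e^{-itA}\varphi$. Nevertheless, for $\Psi^{(N)}=\varphi^{\otimes N}$,
\[
\liminf_{N\to\infty}\,\la\varphi_t,\gamma_N^{(1)}(t)\varphi_t\ra<1\qquad\text{for every }t\in(0,1].
\]
\end{thm}

\begin{remarks}\ \\
1) Case (b) contains the main theorem of \cite{Li}. Case (a) involves no compactness of either $A$ or $q$, and no moment of $\|A^{3/4}z\|$.\\
2) Under \eqref{D0}, the proof shows without using \eqref{C} that the Wigner measures are transported along weak solutions of \eqref{mf}. Assumption \eqref{C} then serves only to identify these solutions uniquely, as in \cite{Ro}.\\
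3) In Theorem \ref{main}, the restriction $a<1$ is needed only in the lower bound on $q$. The upper bound may have any constant.\\
4) The interaction in Theorem \ref{sharp} is not a pair potential. Optimality refers to the abstract class of \cite{Li}.
\end{remarks}

\subsection{Examples}
The first example shows that case (b) is strictly more general than (D1) and (D2). The other two show that neither half of well-preparedness can be omitted in case (a), even for eigenvectors of $A$. We write $\tilde q$ for an operator defining $q$. The words ``$+$ flip'' mean that we add the same operator with the two particles exchanged. On a plane with orthonormal basis $\zero,\one$, we set $\sigma=i(|\one\ra\la\zero|-|\zero\ra\la\one|)$.

\begin{example}[A trapped system]
Let $\Z=\C\zero\oplus\bigoplus_{j\geq1}\Z_j$ with $\dim\Z_j=j^6$, and let $A\zero=0$ and $A=j$ on $\Z_j$. For an orthonormal basis $(f_{j,l})_l$ of $\Z_j$, put
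\[
\psi_j=\tfrac1{\sqrt2}(\zero\otimes f_{j,1}+f_{j,1}\otimes\zero),\quad\psi_j'=j^{-3}\sum_lf_{j,l}^{\otimes2},\quad\tilde q=a\sum_jj\big(|\psi_j\ra\la\psi_j'|+|\psi_j'\ra\la\psi_j|\big).
\]
Then \eqref{A2} holds and $A$ has compact resolvent. Since $|\la\psi_j',u\otimes v\ra|\leq j^{-3}\|u\|\|v\|$, the map $F$ is a bounded cubic polynomial, so \eqref{C} holds. Each of (D1) and (D2) would force $j^{-1}q(\xi\otimes f_{j,1},\psi_j')\to0$ for a dense set of $\xi$. But this quantity equals $a\la\xi,\zero\ra/\sqrt2$.
\end{example}

\begin{example}[Loss of mass]
Let $A=0$, let $\zero,\one,f_1,f_2,\dots$ be an orthonormal basis, and let $\tilde q=P\otimes\sigma+\text{flip}$, where $P$ projects onto the closed span of the $f_j$. The states $((\zero+f_N)/\sqrt2)^{\otimes N}$ have zero energy. Their Wigner measure is carried by the stationary circle through $\zero/\sqrt2$, on which $h=0$. However, $H_N=N^{-1}(\sum P_i)(\sum\sigma_i)$, so $\la\one,\gamma_N^{(1)}(t)\one\ra\to\frac12\sin^2(t/2)$. This is an instance of the dimensional defect of compactness of \cite{AN1}.
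\end{example}

\begin{example}[Loss of energy]
For each $N\geq2$, apply Lemma \ref{ent} with $k_0=k_1=0$ and $\varepsilon=N^{-4}$. This gives spaces $\E_0^N,\E_1^N$, a map $V^N$ and a vector $\omega_N$. Let $\Z=\C\zero\oplus\bigoplus_N(\E_0^N\oplus\E_1^N)$, with $A=N$ on $\E_1^N$ and $A=0$ on the other summands. Define $T^N(u\otimes\zero)=V^Nu$ for $u\in\E_1^N$, extend $T^N$ by zero, and put $\tilde q=\frac i4\sum_NN(T^N-T^{N*})+\text{flip}$. Then \eqref{A2} holds, and Lemma \ref{ent}(i) gives \eqref{C}.

The normalized symmetrizations of $\omega_N\otimes\zero^{\otimes(N-1)}$ satisfy \eqref{apriori}. Their Wigner measure is carried by the stationary circle through $\zero$. By Lemma \ref{ent}(ii), $H_N$ acts on the span of the vectors $\Omega_S\otimes\zero^{\otimes(N-|S|)}$ as $N+\frac14\sum_{i\geq2}\sigma_i$, up to an error $O(N\sqrt\varepsilon)$. Hence $\la\zero,\gamma_N^{(1)}(t)\zero\ra\to\cos^2(t/4)$.
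\end{example}

\section{Properties of the dynamics}\label{s3}
Assumptions \eqref{A1}--\eqref{A2} are in force in Sections \ref{s3}--\ref{s5}.

\subsection{The mean-field flow}
\begin{lm}\label{pair}
Assume \eqref{C}. Then, for $u,v,f,f'\in Q(A)$,
\begin{equation}\label{pairest}
|q(u\otimes f',v\otimes f)|\leq2L\|u\|_Q\|v\|_Q\|f\|\|f'\|.
\end{equation}
If in addition $A$ has compact resolvent, then \eqref{D0} holds.
\end{lm}
\begin{proof}
Differentiating $\la f',F(z+sf)\ra$ at $s=0$ gives
\[
|2q(f'\otimes z,z\otimes f)+q(f'\otimes f,z\otimes z)|\leq2L\|z\|_Q^2\|f\|\|f'\|.
\]
Replacing $f$ by $if$ separates the two terms, so $|q(z\otimes f',z\otimes f)|\leq L\|z\|_Q^2\|f\|\|f'\|$. Polarization in $z$ gives \eqref{pairest}.

Now suppose that $A$ has compact resolvent, and put $P=P^k$, $\bar P=1-P$. By \eqref{pairest}, $T_\xi(P\otimes1)$ and $T_\xi(\bar P\otimes P)$ are bounded into $\Z$, hence compact into $Q'(A)$. The remainder $T_\xi(\bar P\otimes\bar P)$ has norm at most $C_\xi\|K^{-1}\bar P\|^{1/2}$ on $Q(A)\otimes Q(A)$. This tends to zero as $k\to\infty$.
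\end{proof}

By a weak solution of \eqref{mf} we mean a weakly continuous distributional solution that is locally bounded in $Q(A)$.

\begin{prop}\label{flow}
Assume \eqref{C}. Every $z_0\in Q(A)$ with $\|z_0\|\leq1$ has a unique weak solution $z(t)=\Phi(t)z_0$. It belongs to $\mathcal C(\R,Q(A))\cap\mathcal C^1(\R,Q'(A))$ and conserves $\|z\|$ and $h$. The map $\Phi(t)$ is continuous in $Q(A)$ and commutes with phases. If $z_0\in D(A^{3/4})$, then $\|A^{3/4}z(t)\|$ is locally bounded.
\end{prop}
\begin{proof}
By Duhamel's formula and \eqref{C}, two solutions bounded in $Q(A)$ satisfy
\begin{equation}\label{stab}
\|z(t)-z'(t)\|\leq e^{C|t|}\|z(0)-z'(0)\|.
\end{equation}
This gives uniqueness, and hence commutation with phases.

Let $\Pi_R=1(A\leq R)$, and solve $i\dot z_R=Az_R+\Pi_RF(z_R)$ with $z_R(0)=\Pi_Rz_0$. Mass and energy are conserved, and $h(z)\geq(1-a)\la z,Az\ra-b/2$ on the unit ball. So $z_R$ is global and bounded in $Q(A)$, uniformly in $R$. For $R'>R$, the difference $w=z_{R'}-z_R$ satisfies
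\[
\big|\partial_t\|w\|^2\big|\leq C\|w\|^2+C\|(1-\Pi_R)w\|\leq C\|w\|^2+CR^{-1/2}.
\]
Thus $z_R$ converges in $\Z$ to a solution of constant mass. The function $q_0=\frac12\la z,F(z)\ra$ is $\Z$-Lipschitz on bounded subsets of $Q(A)$. Lower semicontinuity therefore gives $h(z(t))\leq h(z_0)$, and solving backwards from time $t$ gives equality. The identity $\la z,Az\ra=h(z)-q_0(z)$ then upgrades continuity in $\Z$ to continuity in $Q(A)$, both in $t$ and in $z_0$.

Finally, $\|z(t+\tau)-e^{-i\tau A}z(t)\|\leq C\tau$. Applying \eqref{stab} to $z$ and $z(\cdot+\tau)$ gives
\[
\|(e^{-i\tau A}-1)z(t)\|\leq Ce^{C|t|}\big(\|(e^{-i\tau A}-1)z_0\|+\tau\big).
\]
By the spectral theorem, $\|u\|^2+\int_0^1\|(e^{-i\tau A}-1)u\|^2\tau^{-5/2}d\tau$ is equivalent to $\|K^{3/4}u\|^2$. The last assertion follows.
\end{proof}

\subsection{Commutator estimates}
Put $c=1+b/2$ and $\mathfrak p=\frac12(A_1+A_2+q)+c$. The form $\mathfrak p$ is equivalent to the squared norm of $\Q$. Give $\mathfrak Q_N=Q(H_N^0)$ the norm $\|\Xi\|_+=\|K_1^{1/2}\Xi\|$. For $\Xi\in\mathfrak Q_N$,
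\begin{equation}\label{form}
\la\Xi,(H_N/N+c)\Xi\ra=\mathfrak p(\Xi,\Xi)-\tfrac1{2N}q(\Xi,\Xi).
\end{equation}
This is at least $\|\Xi\|^2$ and is equivalent to $\|\Xi\|_+^2$, uniformly in $N\geq2$. Define
\[
r_N=(H_N/N+c)^{-1},\qquad X_B=\frac1N\sum_{i=1}^NB_i,\qquad C_B=i[H_N,X_B].
\]

\begin{lm}\label{comm}
Let $B,B'$ be self-adjoint and bounded on both $\Z$ and $Q(A)$. Uniformly in $N$:
\begin{itemize}
\item[(i)] $X_B$ and $N[X_B,X_{B'}]$ are bounded on $\mathfrak Q_N$, $\bigvee^N\Z$ and $\mathfrak Q_N'$;
\item[(ii)] $C_B$ and $N[C_B,X_{B'}]$ are bounded from $\mathfrak Q_N$ to $\mathfrak Q_N'$;
\item[(iii)] $r_N$ and $N[r_N,X_B]$ are bounded from $\mathfrak Q_N'$ to $\mathfrak Q_N$.
\end{itemize}
Moreover,
\begin{equation}\label{CB}
\la\Xi,C_B\Xi\ra=2\Im\la B_1\Xi,A_1\Xi\ra+2\big(1-\tfrac1N\big)\Im q(B_1\Xi,\Xi).
\end{equation}
\end{lm}
\begin{proof}
For (i), use $N[X_B,X_{B'}]=X_{[B,B']}$ and duality. The form $C_B$ is the average over all pairs of particles of the two-body form
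$\mathfrak c=\frac i2[A_1+A_2+(1-\frac1N)q,B_1+B_2]$, which is bounded on $\Q$. Likewise, $N[C_B,X_{B'}]$ is the average of $[\mathfrak c,B_1'+B_2']$. This proves (ii) and \eqref{CB}. For (iii), use \eqref{form} and $N[r_N,X_B]=ir_NC_Br_N$.
\end{proof}
In particular, if $G$ is a fixed polynomial in $r_N$ and such operators $X_B$, then
\begin{equation}\label{move}
\|(Gr_N-r_NG)\Psi\|_+\leq C_GN^{-1}\|\Psi\|.
\end{equation}

\section{Convergence arguments}\label{s4}
Assume \eqref{apriori} and write $\Psi_t=e^{-itH_N}\Psi^{(N)}$.

\subsection{Joint measures for the field and the energy}
Let $\mathfrak B$ be the real space of self-adjoint $B$ such that $B=P^kBP^k$ for some $k$. Fix a countable algebraic basis $(B_\alpha)$ of $\mathfrak B$. An \emph{observable} $G$ is a noncommutative polynomial in $r_N$ and the $X_{B_\alpha}$, with coefficients independent of $N$. Its \emph{symbol} $g(r,x)$ is the same polynomial in commuting variables $r$ and $x_\alpha$.

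The map $x(z)=(\la z,B_\alpha z\ra)_\alpha$ is continuous on the weakly compact unit ball, and determines $z$ up to a phase. We regard phase-invariant functions of $z$ as functions of $x$.

\begin{prop}\label{joint}
Every subsequence has a further subsequence along which
\[
\la\Psi_t,G\Psi_t\ra\to\int g\,d\nu_t\qquad\text{for all $t\in\R$ and all observables $G$}.
\]
Here $\nu_t$ is a probability measure carried by $\{0<r\leq1\}$, whose $x$-marginal is the image of the Wigner measure at time $t$. The curve $t\mapsto r^2\nu_t$ is narrowly continuous, and
\begin{equation}\label{fatou}
\int r^{-1}d\nu_t\leq c+\liminf_NN^{-1}\la\Psi^{(N)},H_N\Psi^{(N)}\ra.
\end{equation}
\end{prop}
\begin{proof}
Fix $t$ first. By Lemma \ref{comm}, subsequential limits of the expectations depend only on the symbols. They define a positive functional on polynomials, in whose GNS representation the coordinates are bounded and $0\leq r\leq1$. The spectral theorem gives a probability measure representing this functional. The expectation of $X_{B^1}\cdots X_{B^k}$ equals that of $B^1\otimes\dots\otimes B^k$ up to $O(1/N)$, so \eqref{wig} identifies the $x$-marginal. Testing with $\min(r^{-1},R)$ and letting $R\to\infty$ gives \eqref{fatou}. In particular, $\{r=0\}$ is a null set.

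By Lemma \ref{comm}, the functions $t\mapsto\la r_N\Psi_t,Gr_N\Psi_t\ra$ are uniformly Lipschitz. Ascoli's theorem and a diagonal extraction make them converge for all $t$ and $G$. Their limits are continuous in $t$ and determine $r^2\nu_t$, hence $\nu_t$.
\end{proof}

We work along this subsequence. For the rest of the section, fix $t$ and $G$, and put
\[
\Xi=Gr_N\Psi_t,\qquad\nu_\Xi=|g|^2r^2\nu_t,\qquad\la M\ra=\la\Xi,M\Xi\ra.
\]
The sequence $\Xi$ is bounded in $\mathfrak Q_N$, and \eqref{move} gives
\begin{equation}\label{enconv}
\la r_N^{-1}\ra=\la G\Psi_t,r_NG\Psi_t\ra+o(1)\longrightarrow\int r^{-1}d\nu_\Xi.
\end{equation}
Now $X_{KP^k}\leq Cr_N^{-1}$ with $C$ independent of $k$, and $G$ is arbitrary. Therefore
\begin{equation}\label{zbound}
\|z\|_Q^2\leq C/r\qquad\nu_t\text{-a.e.}
\end{equation}
We also record that, for $u\in(P^k\Z)^{\otimes2}$ and a continuous linear form $\ell$ on $\Q$,
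\begin{equation}\label{rank}
\big\la(|u\ra\ell)\otimes1\big\ra\longrightarrow\int\la z^{\otimes2},u\ra\,\ell(z^{\otimes2})\,d\nu_\Xi.
\end{equation}
Indeed, this holds when $\ell$ is a finite combination of the forms $\la e_i\otimes e_j,\cdot\ra$. These combinations are dense in $\Q'$, and both sides are bounded by $C\|\ell\|_{\Q'}$ uniformly in $N$.

\subsection{The defects of mass and energy}
Define $E=r^{-1}-c$ and
\begin{equation}\label{defects}
n=1-\|z\|^2,\qquad e=r^{-1}-\mathfrak p(z^{\otimes2},z^{\otimes2})=E-h(z)+n\la z,Az\ra+c(1-\|z\|^4).
\end{equation}
Below, $P=P^k$, $\bar P=1-P$, and $\Lim$ stands for $\limsup_{k\to\infty}\limsup_{N\to\infty}$. All limits in $k$ under an integral are justified by \eqref{zbound} and dominated convergence. For $B\in\mathfrak B$, put
\[
M^1=(B^2)_1(K\bar P)_2,\quad M^2=(BKB)_1\bar P_2,\qquad U^1=\|Bz\|^2e,\quad U^2=\|Bz\|_Q^2\,n.
\]

\begin{lm}\label{def}
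We have $e\geq0$ $\nu_t$-almost everywhere. With a constant $C$ independent of $B$, $G$ and $t$, and for $j=1,2$,
\begin{gather*}
\Lim\la M^j\ra\leq C\int U^j\,d\nu_\Xi,\qquad\Lim\la\bar P_1(K\bar P)_2\ra\leq C\int ne\,d\nu_\Xi,\\
\Lim\la(KP)_1\bar P_2\ra=\int\|z\|_Q^2\,n\,d\nu_\Xi.
\end{gather*}
\end{lm}
\begin{proof}
The assertions on $M^2$ and $(KP)_1\bar P_2$ follow directly from Proposition \ref{joint}. Put $\Xi'=\Xi-P_1P_2\Xi$ and expand $\mathfrak p(\Xi',\Xi')$. By \eqref{form}, \eqref{enconv} and \eqref{rank},
\[
\lim_k\lim_N\mathfrak p(\Xi',\Xi')=\int e\,d\nu_\Xi.
\]
The left side is non-negative for every $G$, so $e\geq0$. The projections commute with $K_1$ and $K_2$, and $1-P_1P_2\geq\bar P_2$. Coercivity of $\mathfrak p$ therefore gives
\begin{equation}\label{tail}
\Lim\la X_{K\bar P}\ra\leq C\int e\,d\nu_\Xi.
\end{equation}

Let $M=B^2$ or $M=1-P^l$. For large $k$, the operators $M$ and $K\bar P$ commute, and so do $X_M$ and $X_{K\bar P}$. Also $\la M_1(K\bar P)_2\ra\leq2\la X_MX_{K\bar P}\ra$. Choose a real polynomial $\theta$ with $y\leq\theta(y)^2\leq y+\varepsilon$ on $[0,\|M\|]$. Apply \eqref{tail} to the observable $\theta(X_M)G$ and let $\varepsilon\to0$. For $M=B^2$, this gives the bound on $M^1$. For $M=1-P^l$, use $\bar P\leq M$ and let $l\to\infty$ to obtain the remaining bound.
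\end{proof}

\subsection{Convergence of the commutator}
Assumption \eqref{C} concerns only product vectors. To use it on $\Xi$, we need a version of the finite-dimensional de Finetti theorem with an auxiliary system (compare \cite{CKMR,LNR}).

\begin{lm}\label{finetti}
Fix $k$. Let $S$ be a bounded symmetric form on $P\Z\otimes\bar PQ(A)$ that is non-negative on product vectors. Then $\liminf_NS(P_1\bar P_2\Xi,P_1\bar P_2\Xi)\geq0$.
\end{lm}
\begin{proof}
Identify the Fock space over $\Z$ with the tensor product of those over $P\Z$ and $\bar P\Z$. Use unscaled annihilation operators $a_i=a(e_i)$ and unscaled second quantization $d\Gamma$. With $S_{ij}=S(e_i\otimes\cdot,e_j\otimes\cdot)$,
\[
N(N-1)\,S(P_1\bar P_2\Xi,P_1\bar P_2\Xi)=\sum_{i,j\leq k}\la a_i^*a_j\otimes d\Gamma(S_{ij})\ra.
\]
In terms of the coherent states $|u\ra$, $u\in P\Z$, we have $a_i^*a_j=\pi^{-k}\int\bar u_iu_j|u\ra\la u|\,du-\delta_{ij}$. The integral contributes a non-negative term, because $\sum\bar u_iu_jS_{ij}\geq0$. The remaining term is $O(N\|\Xi\|_+^2)$.
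\end{proof}

Let $D_B(z)=2\Im\la Bz,Az+F(z)\ra$. This is the derivative of $\la z,Bz\ra$ along \eqref{mf}.

\begin{prop}\label{conv}
For $B\in\mathfrak B$, let $\mathcal R=\limsup_N|\la C_B\ra-\int D_B\,d\nu_\Xi|$.
\begin{itemize}
\item[(i)] If \eqref{D0} holds, then $\mathcal R=0$.
\item[(ii)] If \eqref{C} holds, then for $j=1,2$ and all $\lambda,\lambda'>0$,
\[
\mathcal R\leq C\int\Big(\lambda U^j+\frac{\|z\|_Q^2\,n}\lambda+\lambda'(U^1+U^2)+\frac{ne}{\lambda'}\Big)d\nu_\Xi,
\]
where $C$ depends only on the constants in \eqref{A2} and \eqref{C}.
\end{itemize}
\end{prop}
\begin{proof}
The one-body term in \eqref{CB} converges to its classical value, since $AB$ is bounded and of finite rank. By \eqref{rank}, $\lim_k\lim_Nq(B_1P_2\Xi,\Xi)=\int\la Bz,F(z)\ra\,d\nu_\Xi$. Hence
\[
\mathcal R\leq2\Lim|\Im q(B_1\bar P_2\Xi,\Xi)|.
\]

(ii) Insert $1=P_1P_2+P_1\bar P_2+\bar P_1P_2+\bar P_1\bar P_2$ in the second argument. By \eqref{rank}, the first contribution tends to $\int q(Bz\otimes\bar Pz,(Pz)^{\otimes2})\,d\nu_\Xi$, which vanishes as $k\to\infty$. By \eqref{A2}, the last contribution is at most
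\[
C\la M^1+M^2\ra^{1/2}\la\bar P_1(K\bar P)_2\ra^{1/2}.
\]
The two middle contributions are equal by symmetry. For $\psi=u\otimes f$ with $u\in P\Z$ and $f\in\bar PQ(A)$, estimate \eqref{pairest} gives
\[
|q(B_1\psi,\psi)|\leq2L\|u\|_Q\|f\|\min\big(\|Bu\|\|f\|_Q,\ \|Bu\|_Q\|f\|\big).
\]
So the forms $L\la\psi,(\lambda M^j+\lambda^{-1}K_1)\psi\ra\pm\Im q(B_1\psi,\psi)$ are non-negative on these product vectors. For $k$ so large that $B=BP$, Lemma \ref{finetti} yields
\[
|\Im q(B_1\bar P_2\Xi,P_1\bar P_2\Xi)|\leq L\lambda\la M^j\ra+L\lambda^{-1}\la(KP)_1\bar P_2\ra+o(1)\qquad(N\to\infty).
\]
Lemma \ref{def} now gives (ii).

(i) Let $M=1(K>R)$ and $\Pi=M_1M_2$. Since $K_1K_2(1-\Pi)\leq R(K_1+K_2)$,
\[
|q(B_1\bar P_2\Xi,(1-\Pi)\Xi)|\leq C(B)\sqrt R\,\|\Xi\|_+^2\sum_i\|\bar PT_{e_i}\|_{Q(A)\otimes Q(A)\to Q'(A)}.
\]
The sum runs over a finite set depending only on $B$. By \eqref{D0}, it tends to zero as $k\to\infty$.

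For the other part, $\la\Pi(K_1+K_2)\ra\leq4\la X_MX_K\ra\leq4\|X_M\Xi\|_+\|\Xi\|_+$. By \eqref{move},
\[
\|X_M\Xi\|_+^2\leq C\la X_M\Xi,r_N^{-1}X_M\Xi\ra=C\la X_M\Xi,X_MG\Psi_t\ra+o(1)\leq C_G\|X_M\Xi\|+o(1).
\]
Finally, $\|X_M\Xi\|^2\leq\la X_M\ra\leq\|\Xi\|_+^2/R$. So $\Lim|q(B_1\bar P_2\Xi,\Pi\Xi)|\to0$ as $R\to\infty$.
\end{proof}

\section{The Liouville equation}\label{s5}
\subsection{Characteristics in the presence of defects}
\begin{prop}\label{paths}
Assume \eqref{C} or \eqref{D0}, and let $T>0$. There is a probability measure $\Lambda$ on continuous paths $[-T,T]\ni t\mapsto(r,x(z(t)))$, with $r$ constant, whose marginal at time $t$ is $\nu_t$. Almost every path has the following properties: $\sup_t\|z(t)\|_Q<\infty$, $0\leq e\leq1/r$ for almost every $t$, and for every $B\in\mathfrak B$ the function $\la z,Bz\ra$ is Lipschitz, with
\begin{equation}\label{ode}
\frac d{dt}\la z,Bz\ra=D_B(z)+R_t(B).
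\end{equation}
Under \eqref{D0}, $R_t=0$. Under \eqref{C}, for almost every $t$ and all $B\in\mathfrak B$,
\begin{equation}\label{force}
|R_t(B)|\leq C\sqrt n\,\Big(\|z\|_Q\sqrt{\min(U^1,U^2)}+\sqrt{e\,(U^1+U^2)}\Big).
\end{equation}
\end{prop}
\begin{proof}
\emph{The vector field.} Let $m=dt\otimes\nu_t$ on $[-T,T]$, and allow the coefficients of observables to be polynomials in $t$. After a diagonal extraction, all the limits
\[
\Delta_B(G,G')=\lim_N\int_{-T}^T\la Gr_N\Psi_t,C_BG'r_N\Psi_t\ra\,dt
\]
exist. By Lemma \ref{comm} and \eqref{enconv}, $|\Delta_B(G,G')|\leq C(B)\|g\|_{L^2(rm)}\|g'\|_{L^2(rm)}$. So $\Delta_B$ depends only on the symbols, and it defines a bounded self-adjoint operator on $L^2(rm)$.

This operator commutes with multiplication by $t$. By Lemma \ref{comm}(ii), it commutes with each $x_\alpha$. To see that it commutes with $r$, put $Y=r_NG^*C_BG'r_N$. Both $Y$ and $\dot Y$ are uniformly bounded, and
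\[
\frac d{dt}\la\Psi_t,r_NYr_N\Psi_t\ra=iN\la\Psi_t,[Y,r_N]\Psi_t\ra+\la\Psi_t,r_N\dot Yr_N\Psi_t\ra.
\]
Integrating gives $\int\la\Psi_t,[Y,r_N]\Psi_t\ra\,dt=O(1/N)$, that is, $\Delta_B(Gr_N,G')=\Delta_B(G,G'r_N)$.

The coordinates generate a maximal abelian algebra on $L^2(rm)$. Hence the operator is multiplication by a bounded real function, which we write as $rc_B$. Thus
\begin{equation}\label{dens}
\Delta_B(G,G')=\int\bar gg'\,c_B\,r^2dm,\qquad|c_B|\leq C(B)/r.
\end{equation}
Choose Borel representatives for the $c_{B_\alpha}$ and extend linearly in $B$.

\emph{The bound.} Integrate Proposition \ref{conv} in time, using Fatou's lemma for uniformly bounded functions. The functions $|g|^2$ approximate every non-negative continuous function of $(t,r,x)$ uniformly. So $c_B=D_B$ almost everywhere under \eqref{D0}. Under \eqref{C}, $|c_B-D_B|$ is bounded almost everywhere by $C$ times the integrand in Proposition \ref{conv}(ii). We may use one null set for all rational $\lambda,\lambda'$ and all rational combinations $B$ of the $B_\alpha$. Optimization in $\lambda,\lambda'$ and continuity in $B$ then give \eqref{force} for $R=c_B-D_B$.

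\emph{The continuity equation.} Let $G$ be a product of operators $X_{B_\alpha}$, and let $\theta$ be a real polynomial. The time derivative of the expectation of $G$ in $\theta(r_N)r_N\Psi_t$ is obtained by replacing each factor $X_{B_\alpha}$ in turn by $C_{B_\alpha}$. Multiply by a polynomial in $t$ vanishing at $\pm T$, integrate, and use \eqref{dens}. Since the squares $\theta^2$ span all polynomials in $r$, we obtain
\[
\int\Big(\partial_tf+\sum_\alpha c_{B_\alpha}\partial_{x_\alpha}f\Big)r^2dm=0
\]
for every polynomial $f$ vanishing at $t=\pm T$. By $\mathcal C^1$ approximation on compact boxes, the same holds for smooth cylindrical test functions.

Apply Theorem \ref{super} to the normalized measures $r^2\nu_t$ and the field $(0,(c_{B_\alpha})_\alpha)$. The coordinate $r$ is constant along the resulting paths. Multiplying their law by $r^{-2}$ and normalizing therefore gives a measure $\Lambda$ with marginals $\nu_t$. By continuity, the paths stay in the compact image of the unit ball. By Fubini's theorem, every $m$-almost everywhere bound holds along almost every path at almost every time. The bound \eqref{zbound} extends to all times by lower semicontinuity.
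\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Fix a time and a Wigner measure at that time. Along the corresponding subsequence, apply Propositions \ref{joint} and \ref{paths} with $T$ large. Phase-invariant measures are determined by their images under $x$. So it suffices to prove that, $\Lambda$-almost surely, $z(t)=\Phi(t)z(0)$ up to a phase. The constants below may depend on the path and on $T$.

First note that $D_{P^k}(z)\to2\Im\la z,Az+F(z)\ra=0$ boundedly along the path. Hence
\begin{equation}\label{mass}
n(t)-n(t')=-\lim_k\int_{t'}^tR_\tau(P^k)\,d\tau.
\end{equation}

\medskip\noindent\emph{Case (b).} By Lemma \ref{pair}, \eqref{D0} holds. So $R=0$ and $\|z\|$ is constant. We may assume $z\neq0$. Near any given time, some coordinate $z_j=\la e_j,z\ra$ stays away from zero. Fix the phase by requiring $z_j>0$. Then all coordinates are Lipschitz.

Put $y_l=i\dot z_l-\la e_l,Az+F(z)\ra$. Equation \eqref{ode} for $\bar z_jz_l$ reads $\bar z_jy_l=\bar y_jz_l$. So $\theta=y_j/z_j$ is real and bounded, and $y_l=\theta z_l$ for all $l$. Consequently $e^{i\int\theta\,dt}z$ is a weak solution of \eqref{mf}. Uniqueness, applied on finitely many overlapping intervals, gives the claim.

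\medskip\noindent\emph{Case (a).} At $t=0$ we have $n=0$, so $E-h(z)=e\geq0$ by \eqref{defects}. By \eqref{fatou} and well-preparedness, $\int(E-h)\,d\nu_0\leq0$. Hence, almost surely,
\[
\|z(0)\|=1,\qquad z(0)\in D(A^{3/4}),\qquad E=h(z(0)).
\]
Let $\varphi=\Phi(t)z(0)$. By Proposition \ref{flow}, $\|\varphi\|=1$, $h(\varphi)=E$ and $\|A^{3/4}\varphi\|\leq C$ on $[-T,T]$. At each time, choose the phase of $z$ so that $z=\beta\varphi+w$ with $\beta\geq0$ and $w\perp\varphi$. Set
\[
\delta=\|w\|,\qquad\mathcal X=n+e+\|w\|_Q^2.
\]
Then $1-\beta\leq1-\beta^2=n+\delta^2$, so $\|z-\varphi\|\leq C(n+\delta)$.

\emph{The lost mass.} For $B=P^k$ we have $U^1\leq e$ and $U^2\leq Cn$. By \eqref{force} and \eqref{mass}, $n$ is Lipschitz and
\begin{equation}\label{g1}
|n'|\leq C(n+\mathcal X\sqrt n).
\end{equation}

\emph{The distance.} Use \eqref{ode} with $B(t)=P^k(1-|\varphi\ra\la\varphi|)P^k$, which is $\mathcal C^1$ with values in a finite-dimensional space. As $k\to\infty$, we have $Bz\to w$ boundedly in $Q(A)$ and $\la z,Bz\ra\to\delta^2$. Moreover,
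\begin{align*}
D_B(z)+\la z,\dot Bz\ra&\longrightarrow2\Im\la w,Az+F(z)\ra-2\beta\Im\la w,A\varphi+F(\varphi)\ra\\
&\qquad=2\Im\la w,F(z)-\beta F(\varphi)\ra.
\end{align*}
By \eqref{C}, this is $O(\delta(\delta+n))$. The right side of \eqref{force} tends to a quantity bounded by $C(\delta\sqrt{en}+n\sqrt e\,\|w\|_Q)$. By dominated convergence in the integrated equation, $\delta^2$ is Lipschitz and
\begin{equation}\label{g2}
|(\delta^2)'|\leq C(\delta^2+\mathcal Xn).
\end{equation}

\emph{The energy.} By \eqref{defects}, $e\leq h(\varphi)-h(z)+Cn$. Expand $\la z,Az\ra$ and use the Lipschitz bound on $q_0$. This gives
\[
e+\la w,Aw\ra\leq C(n+\delta)+2\|A^{3/4}\varphi\|\,\|A^{1/4}w\|\leq C\big(n+\delta+\delta^{1/2}\mathcal X^{1/4}\big).
\]
By Young's inequality,
\begin{equation}\label{g3}
\mathcal X\leq C(n+\delta^{2/3}).
\end{equation}

Let $\mathcal Y=\delta^2+n^{3/2}\leq2$. Then $n\leq\mathcal Y^{2/3}$, and \eqref{g3} gives $\mathcal X\leq C\mathcal Y^{1/3}$. By \eqref{g1} and \eqref{g2},
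\[
|\mathcal Y'|\leq C(\mathcal Y+\mathcal Xn)\leq C\mathcal Y.
\]
Since $\mathcal Y(0)=0$, the function $\mathcal Y$ vanishes identically, so $z=\varphi$ up to a phase.

Finally, $\mu_t$ is carried by the unit sphere. The weak-$*$ limits in \eqref{wig} therefore have trace one, which implies convergence in trace norm.\qed

\section{Optimality of the exponent}\label{s6}
We prove Theorem \ref{sharp} by constructing a chain reaction. The particles are divided into levels, and each is either idle or active. The active particles of level $k+1$ activate those of level $k$, during a time window fixed by an internal clock. A single seed particle starts the chain. Each activation entangles the two particles so strongly that the interaction is almost invisible on product vectors.

\subsection{The model}
Fix $0<\eta<1/100$ with $2s(1+5\eta)<3/2$. Put $\ell_k=\exp((1+\eta)^k)$, $\tau_k=3^{-k}$, $\rho_k=\ell_k^{-\eta}$ and
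\[
(m_k,\lambda_k,\theta_k)=\begin{cases}(\ell_k^{-3/2},\ \ell_k^{1+5\eta},\ \pi/2),&k\text{ odd},\\(\ell_k^{-2\eta},\ \ell_k^{\eta},\ \ell_k^{-1/2}),&k\text{ even},\end{cases}
\qquad n_k=m_k\sin^2\theta_k,\qquad\kappa_k=\frac{\theta_k}{\tau_kn_{k+1}}.
\]
Then $\sum_km_k\lambda_k^{2s}<\infty$; this is where $s<3/4$ is used. Since $\ell_{k+1}=\ell_k^{1+\eta}$ and $\tau_k^{-1}=\ell_k^{o(1)}$, we have $\kappa_k=\ell_k^{(1+\eta)(1+2\eta)+o(1)}$ for odd $k$ and $\kappa_k=\ell_k^{1+3\eta/2+o(1)}$ for even $k$. For even $k$, also $\kappa_km_{k+1}=\theta_k/\tau_k\to0$. So, if $k_0$ is large, then for all $k\geq k_0$,
\begin{equation}\label{par}
4\kappa_k\leq a(\lambda_k+\lambda_{k+1}),\qquad R_k:=\frac{1+\kappa_km_{k+1}}{\tau_k}\leq\lambda_k\ell_k^{-\eta/2},\qquad\kappa_k,\ \kappa_{k\pm1},\ n_k^{-1}\leq\ell_k^2.
\end{equation}
We shall enlarge $k_0$ finitely many times. Constants $C$ in this section do not depend on $k_0$, $k$ or $j$.

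Let $k_1<k_2<\cdots$ be even integers larger than $k_0$, to be chosen inductively, and put $N_j=\lceil1/m_{k_j+1}\rceil$. For $k_0\leq k\leq k_j$, we have $N_j\geq\ell_{k+1}^{3/2}$ if $k$ is even and $N_j\geq\ell_{k+2}^{3/2}$ if $k$ is odd. Therefore
\begin{equation}\label{many}
N_jn_k\geq\ell_k^{3\eta},\qquad k_0\leq k\leq k_j.
\end{equation}
Apply Lemma \ref{ent} to $k_0$, $k_j$, $N_j$ and a number $\varepsilon_j\in(0,1)$ such that
\begin{equation}\label{eps}
N_j\sqrt{\varepsilon_j}\sum_{k=k_0}^{k_j}\kappa_k\leq2^{-j}.
\end{equation}
We obtain spaces $\E_k^j$, maps $V_k^j$ and a vector $\omega_j\in\mathcal G_j:=\E_{k_j+1}^j$. Define
\[
\Z=\C e_*\oplus\bigoplus_{k\geq k_0}\Z_k\oplus\bigoplus_{j\geq1}\mathcal G_j,\qquad\Z_k=L^2(\R)\otimes\Big(\C\zero\oplus\bigoplus_{j\geq1:\,k_j\geq k}\E_k^j\Big).
\]
Particles in $\Z_k$ have \emph{level} $k$, and particles in $\mathcal G_j$ are \emph{$j$-seeds}. With $p=-i\partial_x$, set
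\[
Ae_*=0,\qquad A=\lambda_k+\max(\lambda_k+p,0)\ \text{ on }\Z_k,\qquad A=\lambda_{k_j+1}\ \text{ on }\mathcal G_j.
\]

Fix $v\in\mathcal C_0^\infty((2,3))$ with $0\leq v\leq2$ and $\int v=1$. For $k_0\leq k\leq k_j$, define $T_k^j$ on $\Z\otimes\Z$ as follows. On internal variables, it sends $u\otimes\zero$ to $V_k^ju$, when $u\in\E_{k+1}^j$ and the second particle has level $k$. It also multiplies by $v(x_2/\tau_k)$. It vanishes on the orthogonal complement of these vectors. We call the first particle the \emph{control} and the second the \emph{target}. Set
\[
\tilde q=\sum_{j\geq1}\sum_{k=k_0}^{k_j}i\kappa_k\big(T_k^j-T_k^{j*}\big)+\text{flip}.
\]
The summands and their flips act on mutually orthogonal subspaces that reduce $A_1+A_2$. On the subspace with indices $(j,k)$, we have $A_1+A_2\geq\lambda_k+\lambda_{k+1}$. So \eqref{par} gives \eqref{A2}. By Lemma \ref{ent}(i) and the Cauchy--Schwarz inequality in the variables $x$,
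\[
|\la u\otimes u',T_k^j(w\otimes w')\ra|\leq2\varepsilon_j\|u\|\|u'\|\|w\|\|w'\|.
\]
By \eqref{eps}, $F$ is then a bounded cubic polynomial on $\Z$, and \eqref{C} holds.

Take $\chi\in\mathcal C_0^\infty((0,1))$ of norm one, put $\chi_k=\tau_k^{-1/2}\chi(\cdot/\tau_k)$, and define
\[
\varphi=c_*e_*+\sum_{k\geq k_0}\sqrt{m_k}\,\chi_k\otimes\zero+\sum_{j\geq1}\sqrt{m_{k_j+1}}\,\omega_j,
\]
where $c_*$ is chosen so that $\|\varphi\|=1$. Since $\tau_k^{-1}\leq\lambda_k$, we have $\varphi\in D(A^s)$. Let $\varphi_t=e^{-itA}\varphi$. Only the terms $T_{k_j}^j$ and their flips act non-trivially on $\varphi_t^{\otimes2}$. By Lemma \ref{ent}(i), their ranges lie in $\varphi_t^\perp\otimes\varphi_t^\perp$. Hence $F(\varphi_t)=0$, and $\varphi_t$ solves \eqref{mf}.

\subsection{Reduction to a spin system}
Fix $j$ and take $N=N_j$. Use the operator $\tilde q$ to extend $H_N$ to $\Z^{\otimes N}$. This extension preserves the summand $\C e_*$, $\Z_k$ or $\mathcal G_{j'}$ of each labelled particle. The vector $\varphi^{\otimes N}$ splits accordingly into orthogonal product states, with multinomial weights.

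Let $M_k$ be the number of particles of level $k$. Call a sector \emph{good} if:
\begin{itemize}
\item it contains exactly one $j$-seed and no $j'$-seed with $j'>j$;
\item it contains at most $2Nm_{k_{j'}+1}$ seeds of each type $j'<j$;
\item $|M_k/(Nm_k)-1|\leq\rho_k/4$ for $k_0\leq k\leq k_j$.
\end{itemize}
The weight of the first condition tends to $1/\mathrm e$ as $j\to\infty$. By Chebyshev's inequality and \eqref{many}, the other two fail with weight at most $C\sum_{k\geq k_0}\ell_k^{-\eta}$. So the good sectors have total weight at least $1/4$ when $k_0$ and $j$ are large. We fix one of them.

In this sector, the terms of index $j'>j$ never act. Particles of level greater than $k_j$, and those in $\C e_*$, evolve freely, and we omit them. Define a reduced system by deleting the $j$-seed and replacing each $\E_k^j$, $k\leq k_j$, by a line $\C\one$. Let $\Pi_i=|\one\ra\la\one|_i$, and extend $\sigma_i$ by zero outside the span of $\zero$ and $\one$. Put
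\[
y_k=\frac1N\sum_{i\text{ of level }k}\Pi_i\quad(k\leq k_j),\qquad y_{k_j+1}=\frac1N.
\]
In the reduced Hamiltonian, the terms of index $j$ are replaced by
$\sum_k\kappa_ky_{k+1}\sum_{i\text{ of level }k}v(x_i/\tau_k)\sigma_i$. The other terms are unchanged.

Define an isometry $J$ from the reduced space into the sector as follows. If $S$ consists of the $j$-seed and the particles in state $\one$, then $J$ replaces their internal state by the vector $\Omega_S$ of Lemma \ref{ent}. This map intertwines the free Hamiltonians and the terms of index $j'<j$ exactly. By Lemma \ref{ent}(ii) and \eqref{eps}, it intertwines the terms of index $j$ up to $C2^{-j}$ in norm. By Duhamel's formula, it intertwines the two evolutions up to $C2^{-j}$ for $0\leq t\leq1$.

On $\Z_k$, write $A=2\lambda_k+p+W$ with $W=\max(-\lambda_k-p,0)$. We drop constants and pass to the interaction representation for $\sum_ip_i$. The reduced state $\psi_t$ then evolves under
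\[
\sum_iW_i+\sum_{k=k_0}^{k_j}\mathcal H_k(t)+\mathcal H_{\rm old}(t),\qquad\mathcal H_k(t)=\kappa_ky_{k+1}\sum_{i\text{ of level }k}v_i(t)\sigma_i,
\]
where $v_i(t)=v((x_i+t)/\tau_k)$ and $\mathcal H_{\rm old}$ contains the terms of index $j'<j$. From now on, $0\leq t\leq1$, and $\la\cdot\ra_t$ is the expectation in $\psi_t$.

\subsection{Estimates for one particle}
Let particle $i$ have level $k$. Call a self-adjoint operator $O(t)$ of norm at most one \emph{tagged} if it is a function of $t$, $x_i$ and $y_{k+1}$, with values in the operators on the internal space of $i$. We require it to be $\mathcal C^1$ in $t$, to preserve the span of $\zero$ and $\one$, and to be scalar on the orthogonal complement.

\begin{lm}\label{tag}
If $k_j$ is large enough in terms of $k_{j-1}$, every tagged operator satisfies
\[
\Big|\frac d{dt}\la O\ra_t-\Big\la\partial_tO+i\sum_{k'}[\mathcal H_{k'},O]\Big\ra_t\Big|\leq C\ell_k^{-100}.
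\]
\end{lm}
\begin{proof}
\emph{The terms $W$.} Only $W_i$ contributes. The part of the generator that does not commute with $p_i$ is $v_i(t)$ times an operator on internal variables. In a good sector, this operator has norm at most $C\kappa_km_{k+1}$. So, for each integer $d\geq1$,
\[
\frac d{dt}\|p_i^d\psi_t\|\leq C_d\,\kappa_km_{k+1}\sum_{l=1}^d\tau_k^{-l}\|p_i^{d-l}\psi_t\|.
\]
By induction, $\|p_i^d\psi_t\|\leq C_dR_k^d$. By \eqref{par},
$\|W_i\psi_t\|\leq\lambda_k^{1-d}\|p_i^d\psi_t\|\leq C_d\lambda_k\ell_k^{-d\eta/2}$. It suffices to take $d$ large.

\emph{The old terms.} Let $Z_l$ project particle $l$ onto the sum of the spaces $\E^{j'}_{k'}$ with $j'<j$, with the vectors $\omega_{j'}$ removed. Put $\mathcal N=\sum_lZ_l$. We can write
\[
\mathcal H_{\rm old}=\frac iN\sum_{l\neq l'}(T_{ll'}-T_{ll'}^*),\qquad T_{ll'}=Z_lZ_{l'}T_{ll'}(1-Z_{l'}),\qquad\|T_{ll'}\|\leq C',
\]
where $l$ is the control and constants $C'$ depend only on the $\kappa_{k'}$ with $k'\leq k_{j-1}$. Let $S_{ll'}=[\mathcal N,T_{ll'}]=T_{ll'}(2-Z_l)$. For $l'\neq l''$,
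\[
\la S_{ll'}\psi,S_{ll''}\psi\ra=\la S_{ll'}Z_{l''}\psi,S_{ll''}Z_{l'}\psi\ra.
\]
Hence $\|\sum_{l'}S_{ll'}\psi_t\|^2\leq C'N\la\mathcal N+1\ra_t$. Since $\mathcal N$ commutes with the rest of the generator,
\[
\frac d{dt}\la\mathcal N\ra_t\leq\frac2N\sum_l\|Z_l\psi_t\|\,\Big\|\sum_{l'}S_{ll'}\psi_t\Big\|\leq C'\la\mathcal N+1\ra_t.
\]
As $\la\mathcal N\ra_0=0$, we get $\la\mathcal N\ra_t\leq C'$.

A tagged operator commutes with every $Z_l$ and with every old term whose target is not $i$. Thus
\[
|\la[\mathcal H_{\rm old},O]\ra_t|\leq\frac{C'}N\sum_l\|Z_l\psi_t\|\leq C'N^{-1/2}.
\]
This commutator vanishes unless $k\leq k_{j-1}$. We choose $k_j$ so large that $C'N_j^{-1/2}\leq\ell_{k_{j-1}}^{-100}$. For $j=1$, there are no old terms.
\end{proof}

Applying the lemma to $O=1(x_i\notin[0,\tau_k])$ gives
\begin{equation}\label{clock}
\|1(x_i\notin[0,\tau_k])\psi_t\|\leq C\ell_k^{-50}.
\end{equation}
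In particular, $\|v_i(t)\psi_t\|\leq C\ell_k^{-50}$ for $t\notin(\tau_k,3\tau_k)$.

Let $f$ be a Lipschitz function of $y_k$, whose values are scalars or operators on a particle of level $k-1$. Then $[\sigma_i,f]$ commutes with $v_i(t)$ and has norm at most $\operatorname{Lip}(f)/N$. Consequently
\begin{equation}\label{off}
\begin{aligned}
\|[\mathcal H_k(t),f]\|&\leq C\kappa_k\operatorname{Lip}(f)&&\text{for all }t,\\
\|[\mathcal H_k(t),f]\psi_t\|&\leq C\kappa_k\operatorname{Lip}(f)\,\ell_k^{-50}&&\text{for }t\notin(\tau_k,3\tau_k).
\end{aligned}
\end{equation}
Write $u(\vartheta)=e^{-i\vartheta\sigma}\zero=\cos\vartheta\,\zero+\sin\vartheta\,\one$ and $O_i[\vartheta]=1-|u(\vartheta)\ra\la u(\vartheta)|_i$.

\begin{lm}\label{rot}
Let $\Theta=\theta_ky_{k+1}/n_{k+1}$. For every particle $i$ of level $k\leq k_j$,
\[
\|O_i[\Theta]\,\psi_{3\tau_k}\|\leq C\ell_k^{-20}.
\]
\end{lm}
\begin{proof}
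Apply Lemma \ref{tag} on $[0,3\tau_k]$ to
\[
O(t)=O_i\Big[\kappa_ky_{k+1}\int_{-\infty}^{x_i+t}v(x/\tau_k)\,dx\Big].
\]
We have $\la O\ra_0=0$ and $\partial_tO+i[\mathcal H_k,O]=0$. Only $\mathcal H_{k\pm1}$, when present, can contribute further.

The commutator with $\mathcal H_{k-1}$ is $N^{-1}\kappa_{k-1}[\Pi_i,O]\sum_lv_l(t)\sigma_l$, where $l$ has level $k-1$. Since $t\leq3\tau_k=\tau_{k-1}$, its expectation is at most $C\kappa_{k-1}\ell_{k-1}^{-50}$ in absolute value.

For $\mathcal H_{k+1}$, note that $O$ is $2\kappa_k$-Lipschitz in $y_{k+1}$. If $t\geq\tau_k=3\tau_{k+1}$, use the second bound in \eqref{off}. If $t\leq\tau_k$, the commutator vanishes on $\{x_i\leq\tau_k\}$, and we use the first bound together with \eqref{clock}. In both cases the contribution is at most $C\kappa_k\kappa_{k+1}\ell_k^{-50}$.

By \eqref{par}, $\la O\ra_{3\tau_k}\leq C\ell_k^{-40}$. Finally, $O(3\tau_k)=O_i[\Theta]$ on $\{x_i\geq0\}$, so \eqref{clock} completes the proof.
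\end{proof}

\subsection{End of the proof of Theorem \ref{sharp}}
Define the failure probabilities
\[
b_k=\sup_{3\tau_k\leq t\leq1}\big\la1(|y_k/n_k-1|>2\rho_k)\big\ra_t.
\]
The choice of $N$ gives $b_{k_j+1}=0$. We claim that
\begin{equation}\label{ind}
b_k\leq b_{k+1}+C\ell_k^{-\eta},\qquad k_0\leq k\leq k_j.
\end{equation}

Let $I=1(|y_{k+1}/n_{k+1}-1|\leq2\rho_{k+1})$. For $0<\theta\leq\pi/2$ and $|\epsilon|\leq1$, we have $|\sin^2(\theta(1+\epsilon))-\sin^2\theta|\leq8|\epsilon|\sin^2\theta$. Also $\rho_{k+1}/\rho_k\to0$. So, for $k_0$ large, on the range of $I$,
\begin{equation}\label{mean}
|M_k\sin^2\Theta-Nn_k|\leq\tfrac12\rho_kNn_k.
\end{equation}
For $i$ of level $k$, put $Y_i=\Pi_i-\sin^2\Theta$. In the state $u(\Theta)$, this operator has mean zero and variance at most $\sin^2\Theta$. Moreover, $O_i[\Theta]$ commutes with $I$ and with $Y_{i'}$ for $i'\neq i$. Expanding the square and using Lemma \ref{rot} therefore gives
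\[
\Big\|I\sum_iY_i\,\psi_{3\tau_k}\Big\|^2\leq CNn_k+CN^2\ell_k^{-20}.
\]
By \eqref{mean}, Chebyshev's inequality, \eqref{par} and \eqref{many},
\[
\big\la1(|y_k/n_k-1|>\rho_k)\big\ra_{3\tau_k}\leq b_{k+1}+\frac C{Nn_k\rho_k^2}+\frac{C\ell_k^{-20}}{n_k^2\rho_k^2}\leq b_{k+1}+C\ell_k^{-\eta}.
\]

To pass to later times, take $0\leq f\leq1$ with $f(y)=0$ for $|y/n_k-1|\leq\rho_k$, $f(y)=1$ for $|y/n_k-1|\geq2\rho_k$, and $\operatorname{Lip}(f)=(n_k\rho_k)^{-1}$. The operator $f(y_k)$ commutes with every term of the generator except $\mathcal H_k$. By \eqref{off}, its expectation changes by at most $C\ell_k^{-40}$ on $[3\tau_k,1]$. This proves \eqref{ind}.

For $k_0$ large, \eqref{ind} gives $b_k\leq1/2$ for all $k_0\leq k\leq k_j$. Hence $\la y_k\ra_t\geq n_k/4$ on $[3\tau_k,1]$.

Now fix $t\in(0,1]$, and then $k\geq k_0$ with $3\tau_k\leq t$. Under $J$, the operator $y_k$ becomes the fraction of particles in $L^2(\R)\otimes\E_k^j$. This fraction preserves the sectors, and the subspace is orthogonal to $\varphi_t$. Summing over the good sectors gives, for all large $j$,
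\[
1-\la\varphi_t,\gamma_{N_j}^{(1)}(t)\varphi_t\ra\geq\frac{n_k}{16}-C2^{-j}.
\]
Since $k$ does not depend on $j$, the theorem follows.\qed

\appendix
\section{A family of entangled vectors}
\begin{lm}\label{ent}
Let $k_0\leq k_1$ and $N\geq2$ be integers, and let $0<\varepsilon<1$. There are finite-dimensional Hilbert spaces $\E_{k_0},\dots,\E_{k_1+1}$, a unit vector $\omega\in\E_{k_1+1}$ and contractions $V_k:\E_{k+1}\to\E_{k+1}\otimes\E_k$, $k_0\leq k\leq k_1$, with the following properties.
\begin{itemize}
\item[(i)] $|\la u\otimes u',V_kw\ra|\leq\varepsilon\|u\|\|u'\|\|w\|$, and the range of $V_{k_1}$ lies in $\omega^\perp\otimes\E_{k_1}$.
\item[(ii)] Assign levels $k(i)\in\{k_0,\dots,k_1+1\}$ to at most $N$ labels, with exactly one label (the seed) of level $k_1+1$. For each set $S$ of labels containing the seed, there is a unit vector $\Omega_S\in\bigotimes_{i\in S}\E_{k(i)}$, equal to $\omega$ if $|S|=1$. If $l\in S$ has level $k+1$ and $i\notin S$ has level $k$, then
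\[
\|V_k\Omega_S-\Omega_{S\cup\{i\}}\|\leq\varepsilon,\qquad\|V_k^*\Omega_{S\cup\{i\}}-\Omega_S\|\leq\sqrt{2\varepsilon},
\]
where $V_k$ maps the factor $l$ to the factors $(l,i)$.
\end{itemize}
\end{lm}
\begin{proof}
Choose integers $L_{k_0}=1$ and $L_{k+1}\geq L_k/\varepsilon^2$ for $k<k_1$. Put $L_{k_1+1}=M=NL_{k_1}$.

\emph{A symmetric vector.} On each edge of the complete graph with $M$ vertices, place the vector $\zeta=D^{-1/2}\sum_{d=1}^Df_d\otimes f_d\in\C^D\otimes\C^D$, where $(f_d)$ is the standard basis. Give one factor to each endpoint. This defines a vector in $\mathfrak h_1\otimes\dots\otimes\mathfrak h_M$, where $\mathfrak h_\alpha=(\C^D)^{\otimes(M-1)}$. Let $\mathfrak h=\bigoplus_\alpha\mathfrak h_\alpha$, and let $\Omega\in\mathfrak h^{\otimes M}$ be its normalized symmetrization.

Let $\Pi$ be the projection on $\mathfrak h\otimes\mathfrak h$ that, on $\mathfrak h_\alpha\otimes\mathfrak h_\beta$ with $\alpha\neq\beta$, projects the edge $\{\alpha,\beta\}$ onto $\zeta$. It vanishes when $\alpha=\beta$. Acting on any two factors, $\Pi$ fixes $\Omega$. On the other hand, the expectation of $|\zeta\ra\la\zeta|$ in a product of density matrices $\varrho\otimes\varrho'$ is $D^{-1}\operatorname{Tr}(\varrho^T\varrho')\leq D^{-1}$. Summing over $\alpha,\beta$ shows that $\Pi$ also has expectation at most $D^{-1}$ in every product state.

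Let $\mathfrak F_m\subset\mathfrak h^{\otimes m}$ be the smallest subspace such that $\Omega\in\mathfrak F_m\otimes\mathfrak h^{\otimes(M-m)}$. By symmetry, $\Omega\in\bigotimes_i\mathfrak F_{m_i}$ whenever $\sum m_i=M$. By minimality, there are isometric inclusions $\iota_{m,m'}:\mathfrak F_{m+m'}\to\mathfrak F_m\otimes\mathfrak F_{m'}$. For $m,m'\geq1$, their ranges are fixed by $\Pi$ acting on one factor from each side. Hence
\begin{equation}\label{inj}
|\la u\otimes u',\iota_{m,m'}w\ra|\leq D^{-1/2}\|u\|\|u'\|\|w\|.
\end{equation}

\emph{The maps.} Put $\E_k=\bigoplus_{m=1}^{L_k}\mathfrak F_m$ and $\omega=\Omega\in\mathfrak F_M$. On $\mathfrak F_m\subset\E_{k+1}$, define
\[
V_k=L_k^{-1/2}\sum_{m'=1}^{\min(L_k,\,m-1)}\iota_{m-m',m'}.
\]
Different pairs $(m,m')$ have orthogonal ranges, so $V_k$ is a contraction. It strictly lowers the index of the first factor, which gives the assertion on the range of $V_{k_1}$. There are at most $M^2$ pairs, so \eqref{inj} gives the rest of (i) when $D\geq M^4/\varepsilon^2$.

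\emph{The vectors.} For each non-seed label $i\in S$, choose $1\leq m_i\leq L_{k(i)}$, and give the seed the index $M-\sum m_i\geq1$. Regard $\Omega$ as a vector in the corresponding tensor product of spaces $\mathfrak F_m$. Different choices give orthogonal vectors. Let $\Omega_S$ be their normalized sum.

If $l$ is the seed, then $|S|<N$ implies that its index exceeds $L_{k_1}$, and $V_k\Omega_S=\Omega_{S\cup\{i\}}$. Otherwise, $V_k\Omega_S$ is obtained from $\Omega_{S\cup\{i\}}$ by deleting the terms with $m_l+m_i>L_{k+1}$. Their proportion is at most $L_k/L_{k+1}\leq\varepsilon^2$. This proves the first inequality in (ii). The second follows from
\[
\|V_k^*\Omega_{S\cup\{i\}}-\Omega_S\|^2\leq2-2\Re\la\Omega_{S\cup\{i\}},V_k\Omega_S\ra\leq2\varepsilon.\qedhere
\]
\end{proof}

\section{The superposition principle}
We use the following result of Ambrosio and Trevisan \cite[Theorem 7.1]{AT}. The space $\R^\infty$ carries the product topology.

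\begin{thm}\label{super}
Let $J$ be a compact interval, $(\nu_t)_{t\in J}$ a narrowly continuous family of probability measures on $\R^\infty$, and $c:J\times\R^\infty\to\R^\infty$ a Borel map. Suppose that $\int_J\int|c_t^i|\,d\nu_t\,dt<\infty$ for each $i$, and that
\[
\frac d{dt}\int f\,d\nu_t=\int\sum_ic_t^i\,\partial_if\,d\nu_t
\]
in the sense of distributions, for all bounded smooth cylindrical $f$ with bounded gradient. Then there is a probability measure on $\mathcal C(J,\R^\infty)$ with marginals $\nu_t$. It is carried by curves whose coordinates are absolutely continuous and which solve $\dot\gamma=c_t(\gamma)$ almost everywhere.
\end{thm}

\begin{thebibliography}{99}\small
\bibitem{AT} L.~Ambrosio, D.~Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, \emph{Anal. PDE} 7 (2014).
\bibitem{AL} Z.~Ammari, Q.~Liard, On uniqueness of measure-valued solutions to Liouville's equation of Hamiltonian PDEs, \emph{Discrete Contin. Dyn. Syst.} 38 (2018).
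\bibitem{ALR} Z.~Ammari, Q.~Liard, C.~Rouffort, On well-posedness and uniqueness for general hierarchy equations of Gross--Pitaevskii and Hartree type, arXiv:1802.09041.
\bibitem{AN1} Z.~Ammari, F.~Nier, Mean field limit for bosons and infinite dimensional phase-space analysis, \emph{Ann. Henri Poincar\'e} 9 (2008).
\bibitem{AN2} Z.~Ammari, F.~Nier, Mean field propagation of infinite dimensional Wigner measures with a singular two-body interaction potential, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 14 (2015).
\bibitem{BDS} Y.~Brenier, C.~De Lellis, L.~Sz\'ekelyhidi Jr., Weak-strong uniqueness for measure-valued solutions, \emph{Comm. Math. Phys.} 305 (2011).
\bibitem{CKMR} M.~Christandl, R.~K\"onig, G.~Mitchison, R.~Renner, One-and-a-half quantum de Finetti theorems, \emph{Comm. Math. Phys.} 273 (2007).
\bibitem{EY} L.~Erd\H os, H.-T.~Yau, Derivation of the nonlinear Schr\"odinger equation from a many body Coulomb system, \emph{Adv. Theor. Math. Phys.} 5 (2001).
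\bibitem{GRD} M.~Ginzburg, S.~Rademacher, G.~De Palma, Failure of the mean-field Hartree approximation for a bosonic many-body system with non-Hermitian Hamiltonian, arXiv:2601.13038.
\bibitem{Hep} K.~Hepp, The classical limit for quantum mechanical correlation functions, \emph{Comm. Math. Phys.} 35 (1974).
\bibitem{How} J.~S.~Howland, Stationary scattering theory for time-dependent Hamiltonians, \emph{Math. Ann.} 207 (1974).
\bibitem{KP} A.~Knowles, P.~Pickl, Mean-field dynamics: singular potentials and rate of convergence, \emph{Comm. Math. Phys.} 298 (2010).
\bibitem{LNR} M.~Lewin, P.~T.~Nam, N.~Rougerie, Remarks on the quantum de Finetti theorem for bosonic systems, arXiv:1310.2200.
\bibitem{Li} Q.~Liard, On the mean-field approximation of many-boson dynamics, \emph{J. Funct. Anal.} 273 (2017), arXiv:1609.06254.
\bibitem{RS} I.~Rodnianski, B.~Schlein, Quantum fluctuations and rate of convergence towards mean field dynamics, \emph{Comm. Math. Phys.} 291 (2009).
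\bibitem{Ro} C.~Rouffort, On the general principle of the mean-field approximation for many-boson dynamics, arXiv:1809.01450.
\bibitem{Spo} H.~Spohn, Kinetic equations from Hamiltonian dynamics: Markovian limits, \emph{Rev. Modern Phys.} 52 (1980).
\end{thebibliography}
\end{document}
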